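\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Nonlinear transport-entropy inequalities on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every probability measure on the line, every non-decreasing cost and every $h>0$, we compute up to universal constants the largest transport cost to a measure of relative entropy at most $h$. This gives a necessary and sufficient condition for every inequality $\cT_\alpha\leq\Phi(\H)$. It extends a theorem of Gozlan, in which $\Phi$ is linear and the cost is convex and quadratic near $0$. We apply it to characterize the inequalities $\T_p$, $1<p<\infty$. For $p\neq2$ we also prove, on any complete separable metric space, that $\T_p$ is equivalent to a Poincar\'e-type inequality together with Gaussian integrability. This is known to fail for $p=2$.
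\end{abstract}

\maketitle

\section{Introduction}

Since the work of Marton and Talagrand \cite{Ma86,Ta96}, a standard route to concentration of measure has been to bound an optimal transport cost by a function of the relative entropy. This function is linear in Talagrand's inequality for the Gaussian measure, and it is a square root in Pinsker's inequality. Intermediate powers govern the deviations of empirical measures in Wasserstein distance \cite{NWR22}. General accounts are given in \cite{GL10,Vi09}.

In this paper we determine the best possible function, up to universal constants, for all probability measures on the real line and all non-decreasing costs.

A \emph{cost function} will be any non-decreasing $\alpha:\R^+\to\R^+$ with $\alpha(0)=0$. We write $\alpha_a(t)=\alpha(at)$. For Borel probability measures $\mu,\nu$ on $\R$, let
$$\cT_\alpha(\nu,\mu)=\inf_\pi\iint\alpha(|x-y|)\,\pi(dxdy),\qquad \H(\nu\mid\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu,$$
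where $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $\H(\nu\mid\mu)=\infty$ unless $\nu\ll\mu$. The \emph{transport-entropy profile} of $\mu$ is
$$\Psi_\alpha(h)=\sup\{\cT_\alpha(\nu,\mu);\ \H(\nu\mid\mu)\leq h\},\qquad h>0.$$
For a non-decreasing $\Phi:\R^+\to[0,\infty]$, the inequality
\begin{equation}\label{TPhi}
\cT_\alpha(\nu,\mu)\leq\Phi(\H(\nu\mid\mu))\qquad\text{for all $\nu$ of finite entropy}
\end{equation}
holds if and only if $\Psi_\alpha\leq\Phi$.

Let $\mu_1(du)=e^{-|u|}\,du/2$, and let $T=F_\mu^{-1}\circ F_{\mu_1}$ be the non-decreasing map sending $\mu_1$ onto $\mu$. Here $F_\mu$ is the distribution function of $\mu$ and $F_\mu^{-1}$ its left-continuous inverse. Our starting point is the following result.

\begin{thm}[Gozlan \cite{Go12}]\label{Gozlan}
Let $\alpha$ be convex, with $\alpha(t)=t^2$ on some interval $[0,t_0]$. Then $\cT_{\alpha_a}(\,\cdot\,,\mu)\leq\H(\,\cdot\mid\mu)$ for some $a>0$ if and only if $\mu$ satisfies a Poincar\'e inequality and, for some $d>0$,
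\begin{equation}\label{contraction}
\alpha(d|T(u)-T(v)|)\leq t_0^2+|u-v|,\qquad\forall u,v\in\R.
\end{equation}
\end{thm}

Each of these two conditions will be replaced by a function of $h$. For $k\in\Z$, put $J_k=[k,k+1]$ and $w_k=e^{-\mathrm{dist}(0,J_k)}$. For $0<s\leq1$, define
$$V_k^\alpha(s)=\inf\sum_{j=1}^n\alpha\big(T(u_j)-T(u_{j-1})\big),$$
where the infimum is over all partitions $k=u_0<\dots<u_n=k+1$ whose cells have length \emph{at least} $s$. Set $V_k^\alpha(0)=0$. The \emph{bulk term} is
\begin{equation}\label{bulk}
B_\alpha(h)=\sup\Big\{\sum_{k\in\Z}w_ks_kV_k^\alpha(s_k);\ s_k\in[0,1],\ \sum_{k\in\Z}w_ks_k^2\leq h\Big\}.
\end{equation}
Next, for $x,s\geq0$, let
$$\Delta(x,s)=\max\big(T(x+s)-T(x),\ T(-x)-T(-x-s)\big).$$
Throughout the paper $\ell=\max(0,\log(1/h))$, so that $e^{-\ell}=\min(1,h)$. The \emph{edge term} is
\begin{equation}\label{edge}
E_\alpha(h)=\sup_{s>0}\ \min(1,h,h/s)\,\alpha(\Delta(\ell,s)).
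\end{equation}

Our main result says that these two terms determine the profile.

\begin{thm}\label{main}
There is a universal constant $C\geq1$ such that, for every Borel probability measure $\mu$ on $\R$, every cost function $\alpha$ and every $h>0$, the quantity $\Lambda_\alpha=\max(B_\alpha,E_\alpha)$ satisfies
\begin{equation}\label{profile}
C^{-1}\Lambda_{\alpha_{1/C}}(h)\leq\Psi_\alpha(h)\leq C\Lambda_{\alpha_C}(h).
\end{equation}
In particular, for every non-decreasing $\Phi$, the two statements below are equivalent.
\begin{enumerate}
\item For some $a>0$, inequality \eqref{TPhi} holds with the cost $a\,\alpha_a$.
\item For some $d>0$, one has $d\,B_{\alpha_d}\leq\Phi$ and $d\,E_{\alpha_d}\leq\Phi$.
\end{enumerate}
The best constants satisfy $C^{-1}d_{\mathrm{opt}}\leq a_{\mathrm{opt}}\leq Cd_{\mathrm{opt}}$. If $\alpha$ is convex, the same is true without the prefactors $a$ and $d$, with $C^2$ in place of $C$.
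\end{thm}

No convexity, continuity or growth condition is imposed on $\alpha$ or $\Phi$, and the entropy level is the same on both sides of \eqref{profile}. We have not tried to optimize $C$. Proposition \ref{explicit} reduces \eqref{bulk} to one-variable optimizations, and shows that uniform partitions suffice for convex costs. Theorem \ref{divergence} gives the corresponding result for the $\chi^2$, Hellinger and Tsallis divergences.

The earlier characterizations known to us concern two extreme cases. The first is that of a linear $\Phi$. Besides Theorem \ref{Gozlan} and its predecessor \cite{Go07}, it includes the analogue for weak transport costs on the line \cite{GRSST18}, and the equivalence with restricted logarithmic Sobolev inequalities on metric spaces \cite{GRS11,GRS14}. In the second case, $\Phi$ is concave and at least of order $\sqrt h$ near $0$. Under mild assumptions, \eqref{TPhi} is then equivalent to an integrability condition, by results of Djellout, Guillin and Wu \cite{DGW04}, Bolley and Villani \cite{BV05} and Gozlan \cite{Go06}.

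The best known inequalities outside these two cases are
$$\T_p:\qquad W_p(\nu,\mu)\leq C_p\sqrt{\H(\nu\mid\mu)},\qquad\forall\nu,$$
for $p\notin\{1,2\}$, where $W_p^p=\cT_{t^p}$. From now on $C_p\in[0,\infty]$ is the best constant. Let $q=p/(p-1)$, and let $S_p\in[0,\infty]$ be the best constant in
\begin{equation}\label{Poincare}
\Var_\mu(\varphi)^{1/2}\leq S_p\Big(\int|\nabla\varphi|^q\,d\mu\Big)^{1/q},\qquad\forall\varphi\text{ bounded and Lipschitz}.
\end{equation}
Here $|\nabla\varphi|(x)=\limsup_{y\to x}|\varphi(y)-\varphi(x)|/|y-x|$. For $p=2$ this is the Poincar\'e inequality. Finally, let $a_k=\|T'\|_{L^p(J_k)}$, with $a_k=\infty$ if $T$ is not absolutely continuous on $J_k$, and set
$$\delta=\frac12-\frac1p,\qquad P_p=\big\|(w_k^{-\delta}a_k)_{k\in\Z}\big\|_{\ell^r},\qquad G_p=\sup_{x\geq0,\,s\geq1}\frac{e^{\delta x}\Delta(x,s)}{\sqrt s},$$
where $r=2p/(2-p)$ if $p<2$, and $r=\infty$ if $p\geq2$.

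\begin{thm}\label{Tp}
For every probability measure $\mu$ on $\R$ and every $1<p<\infty$,
$$C_p\asymp\max(S_p,G_p)\asymp\max(P_p,G_p),$$
where $\asymp$ means equality up to factors that depend neither on $\mu$ nor on $p$.
\end{thm}

The case $p=2$ is Theorem \ref{Gozlan} for the quadratic cost. The quantity $P_p$ is modelled on the classical criteria for weighted Hardy inequalities, see \cite{Muc72} and \cite[Section 1.3]{Maz11}.

Cattiaux and Guillin asked whether $\T_2$ follows from the Poincar\'e inequality and Gaussian integrability (see \cite{CG06}). Gozlan \cite{Go12} used Theorem \ref{Gozlan} to show that it does not. The exponential weight in $G_p$ suggests that $p=2$ is the only exponent where such a principle fails. We prove this on arbitrary spaces, where $C_p$ and $S_p$ are defined as above with the distance in place of $|x-y|$.

\begin{thm}\label{tight}
Let $\mu$ be a Borel probability measure on a complete separable metric space $(X,\mathsf d)$.
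\begin{enumerate}
\item If $1<p<2$, then $\mu$ satisfies $\T_p$ if and only if $S_p<\infty$ and $\int e^{\varepsilon\mathsf d(x,x_0)^2}\mu(dx)<\infty$ for some $\varepsilon>0$ and $x_0\in X$.
\item If $2<p<\infty$, then $\mu$ satisfies $\T_p$ if and only if $S_p<\infty$. More precisely, $S_p\leq C_p\leq c(p)S_p$.
\end{enumerate}
\end{thm}

The proof in \cite{Go12} splits the cost into two convex parts, and relies on the optimality of the monotone coupling and on a theorem of Bobkov, Gentil and Ledoux \cite{BGL01}. These tools are not available for general costs. We keep from \cite{Go07,Go12} the use of the exponential coordinate $u$, and we split the line at $u=\pm\ell$. Beyond these points, mass is moved in a single step. Between them, a flux of order $w_ks_k$ crosses the block $J_k$ at an entropy price of order $w_ks_k^2$. Any cell of length $s_k$ holds enough mass to relay this flux, which leads to $V_k^\alpha(s_k)$. For the lower bound, the cost of the cheapest chain of relays serves as a Kantorovich potential.

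Section 2 carries out these two constructions for a general divergence. Section 3 completes the proof of Theorem \ref{main}. Theorems \ref{Tp} and \ref{tight} are proved in Section 4, and Section 5 contains examples. The appendix recalls the link between \eqref{Poincare} and $W_p$.

\section{Transport costs over divergence balls}

Let $f:\R^+\to\R^+$ be a convex function such that, for some $\kappa\geq1$,
\begin{equation}\label{f}
(\sqrt t-1)^2\leq\kappa f(t)\quad(t\geq0),\qquad f(t)\leq(t-1)^2\quad(0\leq t\leq2).
\end{equation}
Put $\D_f(\nu\mid\mu)=\int f(d\nu/d\mu)\,d\mu$ if $\nu\ll\mu$, and $\D_f(\nu\mid\mu)=\infty$ otherwise. The relative entropy corresponds to $f(t)=t\log t-t+1$. It satisfies \eqref{f} with $\kappa=1$, because $2(1-t^{-1/2})\leq\log t\leq t-1$.

With $I_h=[T(-\ell),T(\ell)]$, define
\begin{align*}
\Psi^f_\alpha(h)&=\sup\{\cT_\alpha(\nu,\mu);\ \D_f(\nu\mid\mu)\leq h\},\\
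R^f_\alpha(h)&=\sup\Big\{\int\alpha(\mathrm{dist}(x,I_h))\,\nu(dx);\ \D_f(\nu\mid\mu)\leq h\Big\}.
\end{align*}
The second quantity involves no transport: it is the largest mean of one explicit function. Let also $\Psi^\flat_\alpha(h)$ be the supremum of $\cT_\alpha(\rho\mu,\mu)$ over the probability densities with $1/2\leq\rho\leq2$ and $\int(\rho-1)^2\,d\mu\leq h$. By \eqref{f}, $\Psi^\flat_\alpha\leq\Psi^f_\alpha$.

\begin{thm}\label{divergence}
There is a constant $C$, depending only on $\kappa$, such that for all $\mu$, $\alpha$ and $h$,
\begin{align}
\Psi^f_\alpha(h)&\leq C\big(B_{\alpha_C}(h)+R^f_{\alpha_C}(h)\big),\label{upper}\\
B_\alpha(h)&\leq4800\,\Psi^\flat_{\alpha_{48}}(h),\label{lowerB}\\
R^f_\alpha(h)&\leq4\,\Psi^f_{\alpha_2}(h).\label{lowerR}
\end{align}
\end{thm}

We begin with some elementary facts. Since $\alpha$ is non-decreasing,
\begin{equation}\label{sum}
\alpha(t_1+\dots+t_n)\leq\alpha_M(t_1)+\dots+\alpha_M(t_n),\qquad\text{if }n\leq M.
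\end{equation}
Gluing two couplings therefore gives
\begin{equation}\label{triangle}
\cT_\alpha(\nu,\nu'')\leq\cT_{\alpha_2}(\nu,\nu')+\cT_{\alpha_2}(\nu',\nu'').
\end{equation}

We write $T_\#\eta$ for the image of a measure $\eta$ under $T$. Every $\nu\ll\mu$ equals $T_\#(\rho\mu_1)$ with $\rho=(d\nu/d\mu)\circ T$, and then $\int f(\rho)\,d\mu_1=\D_f(\nu\mid\mu)$. Conversely, let $\rho$ be any probability density with respect to $\mu_1$. The density of $\nu=T_\#(\rho\mu_1)$ is the conditional expectation of $\rho$ given $T$, so $\D_f(\nu\mid\mu)\leq\int f(\rho)\,d\mu_1$ by Jensen's inequality.

Any coupling of $T_\#\eta$ and $T_\#\eta'$ lifts to a coupling of $\eta$ and $\eta'$, by sampling from the conditional laws given $T$. Hence $\cT_\alpha(T_\#\eta,T_\#\eta')$ is the optimal transport cost between $\eta$ and $\eta'$ for the cost $\alpha(|T(u)-T(v)|)$.

In this section we only use that $T$ is non-decreasing and that $T_\#\mu_1=\mu$. We may thus exchange the two half-lines, by replacing $T$ with $u\mapsto-T(-u)$.

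\begin{lem}\label{merge}
Let $N\geq1$ be an integer and $0<s\leq1$. If all cells of a partition $(u_j)$ of $J_k$, except possibly the last one, have length at least $s/N$, then
$$V_k^\alpha(s)\leq\sum_j\alpha_{2N}\big(T(u_j)-T(u_{j-1})\big).$$
Consequently, $B_\alpha(N^2h)\leq NB_{\alpha_{2N}}(h)$.
\end{lem}

\begin{proof}
If there are at most $2N$ cells, merge them all. Otherwise, merge consecutive cells in groups of $N$, except for a last group of between $N+1$ and $2N$ cells. The new cells have length at least $s$, and \eqref{sum} gives the first claim. For the second, replace $s_k$ by $s_k/N$ in \eqref{bulk}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $\nu=T_\#(\rho\mu_1)$ with $\int f(\rho)\,d\mu_1\leq h$. Put $\omega=\min(\rho,1)\mu_1$ and $\sigma_\pm=[\rho-1]_\pm\,\mu_1$. Then $\rho\mu_1=\omega+\sigma_+$ and $\mu_1=\omega+\sigma_-$, and $\sigma_+,\sigma_-$ have the same mass $m$. By \eqref{triangle}, and since $\alpha$ is arbitrary, it suffices to bound the cost of transporting $\omega+m\delta_0$ onto $\omega+\sigma$, for $\sigma\in\{\sigma_+,\sigma_-\}$. We do this separately on the two half-lines. By symmetry, we only describe the plan on $[0,\infty)$.

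\smallskip
\noindent\emph{Step 1: the flux.} Let $K=\lceil\ell\rceil$. In this proof $k$ ranges over $0\leq k<K$, so that $e^{-k}>h$. This range is empty if $h\geq1$. Put
$$m_k=\int_k^\infty|\rho-1|\,d\mu_1,\qquad g=\sqrt\rho-1.$$
We have $\int g^2\,d\mu_1\leq\kappa h$ and $|\rho-1|\leq2|g|+g^2$. By the Cauchy-Schwarz inequality,
$$\sum_ke^k\Big(\int_k^\infty|g|\,d\mu_1\Big)^2\leq\sum_ke^{k/2}\int_k^\infty g(u)^2e^{-u/2}\,\mu_1(du)\leq3\kappa h.$$
Since $\sum_ke^k\leq2/h$, we obtain
\begin{equation}\label{flux}
\sum_ke^km_k^2\leq24\kappa h+2\kappa^2h^2\sum_ke^k\leq28\kappa^2h.
\end{equation}
Let $s_k=\min(1,12e^km_k)$ and $N=\lceil64\kappa\rceil$. Then
\begin{equation}\label{sk}
\sum_ke^{-k}s_k^2\leq N^2h\qquad\text{and}\qquad m_k\leq6\kappa e^{-k}s_k.
\end{equation}
When $s_k=1$, the second bound follows from \eqref{flux} and $h<e^{-k}$. The first bound also shows that $s_k=1$ for at most $N^2$ indices.

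\smallskip
\noindent\emph{Step 2: the plan.} Choose a partition of each $J_k$ into cells of length at least $s_k$, taking the trivial partition if $s_k=0$. We regard cells as intervals $I=(a_I,b_I]$, and we set $\tau_I=T(b_I)-T(a_I)$. Call $I\subset J_k$ a \emph{relay} if $0<s_k<1$. For a relay,
\begin{equation}\label{capacity}
\omega(I)\geq\mu_1(I)-m_k\geq\frac{e^{-k}s_k}{2e}-m_k\geq m_k>0.
\end{equation}
In each relay $I$, draw a point with law $\omega|_I/\omega(I)$. To $y>0$ we attach the random path $0=z_0<z_1<\dots<z_n=y$ whose intermediate points are those drawn in the relays with $b_I<y$. The measure
$$\pi=\int_{(0,\infty)}\mathbb E\Big[\sum_{j}\delta_{(z_{j-1},z_j)}\Big]\,\sigma(dy)$$
has marginals $\omega'+\sigma(0,\infty)\delta_0$ and $\omega'+\sigma|_{(0,\infty)}$, where
$$\omega'=\sum_{I\text{ relay}}\frac{\sigma(b_I,\infty)}{\omega(I)}\,\omega|_I.$$
By \eqref{capacity}, $\omega'\leq\omega|_{(0,\infty)}$. We complete $\pi$ into the required plan by leaving the rest of $\omega$ in place.

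\smallskip
\noindent\emph{Step 3: its cost.} For $\sigma$-almost every $y$, the interval $(0,y]$ meets no cell of a block with $s_k=0$. A step $(z_{j-1},z_j]$ then meets at most two relays and at most $N^2$ other cells. Each cell meets at most two steps, and only the last step can go beyond $K\geq\ell$. So \eqref{sum}, with $M=N^2+3$, gives
$$\sum_j\alpha\big(T(z_j)-T(z_{j-1})\big)\leq2\sum_{k<y}\sum_{I\subset J_k}\alpha_M(\tau_I)+\alpha_M\big([T(y)-T(\ell)]_+\big).$$
We integrate with respect to $\sigma$. We have $\sigma(k,\infty)\leq m_k$. As $\sigma\leq\rho\mu_1$ or $\sigma\leq\mu_1$, the last term contributes at most $R^f_{\alpha_M}(h)$. After taking the infimum over the partitions, the first term contributes at most
$$2\sum_km_kV_k^{\alpha_M}(s_k)\leq12\kappa B_{\alpha_M}(N^2h)\leq12\kappa NB_{\alpha_{2NM}}(h),$$
by \eqref{sk} and Lemma \ref{merge}.
\end{proof}

\begin{proof}[Proof of \eqref{lowerB}]
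Write $\theta=\alpha_{48}$. By symmetry and monotone convergence, it is enough to show that
\begin{equation}\label{goal}
\sum_{k=0}^ne^{-k}s_kV_k^\alpha(s_k)\leq2400\,\Psi^\flat_\theta(h)
\end{equation}
whenever $s_0,\dots,s_n\in[0,1]$, $s_n>0$ and $\sum_ke^{-k}s_k^2\leq h$. All block indices below lie in $\{0,\dots,n\}$.

\smallskip
\noindent\emph{Step 1: a test measure.} Put $t_k=\max_{j\geq k}s_je^{-3(j-k)/4}$ and $m_k=e^{-k}t_k$. Then $t_k>0$, $s_k\leq t_k\leq1$ and $m_{k+1}\leq e^{-1/4}m_k$. Moreover,
\begin{equation}\label{regular}
\sum_{j\geq k}m_j\leq5m_k,\qquad\sum_ke^{-k}t_k^2\leq\sum_je^{-j}s_j^2\sum_{k\leq j}e^{-(j-k)/2}\leq3h.
\end{equation}
We have $\mu_1(k+2,k+3]=\gamma e^{-k}$, where $\gamma=(e^{-2}-e^{-3})/2\in(\frac1{24},\frac1{23})$. Define
$$\rho=1+\sum_kt_k\one_{(k+2,k+3]}-b\one_{(-\infty,0)},\qquad b=2\gamma\sum_km_k\leq\frac{t_0}2.$$
Then $\eta=\rho\mu_1$ is a probability measure, $1/2\leq\rho\leq2$, and
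$$\int(\rho-1)^2\,d\mu_1\leq3\gamma h+t_0^2/8\leq h.$$
Hence $\cT_\theta(T_\#\eta,\mu)\leq\Psi^\flat_\theta(h)$. With $\varepsilon_k=t_k/24$, we have for all $x\in J_k$
\begin{equation}\label{gain}
\eta(x+\varepsilon_k,\infty)-\mu_1(x,\infty)\geq\gamma m_k-\frac{\varepsilon_ke^{-k}}2\geq\frac{m_k}{48}.
\end{equation}

\smallskip
\noindent\emph{Step 2: one potential for each block.} Let $T_k$ be equal to $T$ on $J_k$, to $T(k)$ on its left and to $T(k+1)$ on its right. For $u\in\R$, put
$$\phi_k(u)=\inf\sum_{j=1}^i\theta\big(T_k(u_j)-T_k(u_{j-1})\big),$$
where the infimum is over $i\geq0$ and over the chains with $u_0=k$, $u_j-u_{j-1}\geq\varepsilon_k$ and $u_i\geq u$. The function $\phi_k$ is non-decreasing, vanishes on $(-\infty,k]$, and equals a finite constant $v_k$ on $[k+1,\infty)$. A chain stopped at $k+1$ is a partition to which Lemma \ref{merge} applies with $N=24$. Therefore
\begin{equation}\label{vk}
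v_k\geq V_k^\alpha(t_k)\geq V_k^\alpha(s_k).
\end{equation}
We claim that
\begin{equation}\label{dual}
\phi_k(v-\varepsilon_k)-\phi_k(u)\leq\theta(|T(v)-T(u)|),\qquad\forall u,v\in\R.
\end{equation}
Indeed, take a chain with $u_i\geq u$. If $u_i\geq v-\varepsilon_k$, it is admissible for $\phi_k(v-\varepsilon_k)$. If not, append the point $v$, at an extra cost of at most $\theta(T(v)-T(u))$.

For $0<\tau<v_k$, the set $\{\phi_k>\tau\}$ is a half-line with endpoint in $J_k$. Integrating \eqref{gain} over $\tau$ gives
\begin{equation}\label{value}
\int\phi_k(v-\varepsilon_k)\,\eta(dv)-\int\phi_k\,d\mu_1\geq\frac{m_kv_k}{48}.
\end{equation}

\smallskip
\noindent\emph{Step 3: adding the potentials.} As $\theta$ need not be superadditive, we keep only some of the blocks. Let $k_0=0$, and let $k_{i+1}$ be the first $k>k_i$ with $v_k>2v_{k_i}$, as long as there is one. Call $\mathcal K$ the set of these indices. By \eqref{regular},
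\begin{equation}\label{records}
\sum_km_kv_k\leq10\sum_{k\in\mathcal K}m_kv_k.
\end{equation}
Fix $u,v\in\R$. Let $d_k$ and $A$ denote the left and right sides of \eqref{dual}. If $d_k>0$, then $u<k+1$ and $v>k$. Among such indices, at most one has $u>k$, and at most two have $v<k+2$. For the others, $d_k=v_k\leq A$. Since $v_k$ at least doubles along $\mathcal K$, the sum of these last terms over $\mathcal K$ is at most $2A$. Thus
$$\sum_{k\in\mathcal K}\big(\phi_k(v-\varepsilon_k)-\phi_k(u)\big)\leq5\,\theta(|T(v)-T(u)|).$$
We integrate against an arbitrary coupling of $\mu_1$ and $\eta$. By \eqref{value} and \eqref{records},
$$5\,\cT_\theta(T_\#\eta,\mu)\geq\frac1{480}\sum_km_kv_k.$$
Together with \eqref{vk}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{lowerR}]
Let $\rho$ be the density of $\mu_1$ conditioned on $(-\infty,\ell]$, and let $\mu'=T_\#(\rho\mu_1)$. We have $\rho\leq2$ and $\int(\rho-1)^2\,d\mu_1\leq e^{-\ell}\leq h$, so $\D_f(\mu'\mid\mu)\leq h$. The measure $\mu'$ is carried by $(-\infty,T(\ell)]$. If $\D_f(\nu\mid\mu)\leq h$, then \eqref{triangle} gives
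$$\int\alpha([x-T(\ell)]_+)\,\nu(dx)\leq\cT_\alpha(\nu,\mu')\leq2\Psi^f_{\alpha_2}(h).$$
Adding the symmetric bound on the left of $I_h$ completes the proof of Theorem \ref{divergence}.
\end{proof}

\begin{rem}
The Tsallis divergence of order $b>1$ corresponds to $f(t)=c(t^b-1-b(t-1))$, which satisfies \eqref{f} for small $c=c(b)>0$. For $h\leq1$, the term $R^f_\alpha(h)$ is then equal, up to factors depending on $b$, to
$$h^{1/b}\,\big\|\alpha(\mathrm{dist}(\,\cdot\,,I_h))\big\|_{L^{b/(b-1)}(\mu)}.$$
Indeed $\mu(I_h^c)\leq h$, so $\int_{I_h^c}\rho^b\,d\mu=O(h)$ whenever $\D_f(\rho\mu\mid\mu)\leq h$. H\"older's inequality gives the upper bound. Conversely, let $\varphi\geq0$ vanish on $I_h$, with $\int\varphi^b\,d\mu\leq h$. Then $\int\varphi\,d\mu\leq h$. For $0<\varepsilon\leq1$, the density $1+\varepsilon(\varphi-\int\varphi\,d\mu)$ dominates $\varepsilon\varphi$, and its divergence is $O(\varepsilon h)$ by convexity. The lower bound follows by duality. For $b=2$, the linear inequality with quadratic cost was characterized by Jourdain \cite{Jo12}; see also \cite{Liu20}.
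\end{rem}

\section{Proof of Theorem \ref{main}}

It remains to evaluate $R^f_\alpha$ for the relative entropy.

\begin{lem}\label{entropy}
If $f(t)=t\log t-t+1$, then $E_\alpha/3\leq R^f_\alpha\leq7E_\alpha$.
\end{lem}

\begin{proof}
By \eqref{edge},
$$\alpha(\mathrm{dist}(T(u),I_h))\leq E_\alpha(h)\Big(e^\ell\one_{\{|u|>\ell\}}+\frac{[|u|-\ell]_+}h\Big).$$
If $\H(\eta\mid\mu_1)\leq h$, then $\int G\,d\eta\leq h+\int(e^G-1)\,d\mu_1$ for every $G\geq0$. The choices $G=\one_{\{|u|>\ell\}}$ and $G=[|u|-\ell]_+/2$ give
$$\eta(|u|>\ell)\leq\min(1,3h)\leq3e^{-\ell},\qquad\int[|u|-\ell]_+\,\eta(du)\leq4h.$$
This proves the upper bound.

For the lower bound, fix $s>0$. Put $t=\min(1,h,h/s)/3$, $A=[\ell+s,\infty)$ and $z=\mu_1(A)=e^{-\ell-s}/2$, and let $\rho=1-t+(t/z)\one_A$. Since $\int\log\rho\,d\mu_1\leq0$ and $t/(1-t)\leq e^{-\ell}/2$,
\begin{align*}
\H(\rho\mu_1\mid\mu_1)&\leq\int(\rho-1)\log\rho\,d\mu_1=t(1-z)\log\Big(1+\frac t{(1-t)z}\Big)\\
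&\leq t\log(1+e^s)\leq t(1+s)\leq h.
\end{align*}
The measure $\rho\mu_1$ gives mass at least $t$ to $A$. Hence $R^f_\alpha(h)\geq t\,\alpha(T(\ell+s)-T(\ell))$. The left tail is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{divergence} and Lemma \ref{entropy} give \eqref{profile}. Applying it to the dilates of $\alpha$, we see that (1) implies (2) with $d=a/C$, and that (2) implies (1) with $a=d/C$. If $\alpha$ is convex, then $C\alpha\leq\alpha_C$. Since $\Lambda_\alpha$ is monotone and positively homogeneous in $\alpha$, we get $\Lambda_{\alpha_{1/C^2}}\leq\Psi_\alpha\leq\Lambda_{\alpha_{C^2}}$. This gives the last assertion.
\end{proof}

The next proposition makes the bulk term easier to compute.

\begin{prop}\label{explicit}\
\begin{enumerate}
\item Let $0<s\leq1$. If $\alpha$ is concave, then $V_k^\alpha(s)=\alpha(T(k+1)-T(k))$. If $\alpha$ is convex and $n=\lfloor1/s\rfloor$, then
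$$V_k^\alpha(s)\leq\sum_{j=1}^n\alpha\Big(T\big(k+\tfrac jn\big)-T\big(k+\tfrac{j-1}n\big)\Big)\leq V_k^{\alpha_3}(s).$$
\item For every cost function,
$$B_\alpha(h)\leq\inf_{\lambda\geq0}\Big\{\lambda h+\sum_{k\in\Z}w_k\sup_{\substack{0\leq s\leq1\\w_ks^2\leq h}}\big(sV_k^\alpha(s)-\lambda s^2\big)\Big\}\leq3B_\alpha(h).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) A concave cost is subadditive, so the trivial partition is optimal. Let $\alpha$ be convex. The uniform partition is admissible, which gives the first inequality. Since $1/n<2s$, any admissible partition cuts each uniform cell into at most three pieces. Apply \eqref{sum} to these pieces, then regroup them using the superadditivity of $\alpha_3$.

(2) The first inequality is immediate from \eqref{bulk}. For the second, assume $B_\alpha(h)<\infty$ and take $\lambda=2B_\alpha(h)/h$. Consider finitely many $s_k\in[0,1]$, each of weight $w_ks_k^2\leq h$, and of total weight $W$. Starting from singletons, merge groups of indices as long as two of them have weight at most $h/2$. We end with at most $1+2W/h$ groups, each of weight at most $h$. Hence
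$$\sum_kw_ks_kV_k^\alpha(s_k)\leq(1+2W/h)B_\alpha(h)=B_\alpha(h)+\lambda W.$$
So the series in (2) is at most $B_\alpha(h)$.
\end{proof}

\section{The inequalities $\T_p$}

We need the following lemma. Its proof follows known arguments and is given in the appendix.

\begin{lem}\label{HJ}
Let $\mu$ be a probability measure on a complete separable metric space and let $1<p<\infty$. Then $S_p\leq C_p$. If $S_p<\infty$, every bounded probability density $\rho$ satisfies
$$W_p(\rho\mu,\mu)\leq p\,S_p\|\rho-1\|_{L^2(\mu)}.$$
When $\rho\geq1/2$, the factor $p$ can be replaced by $2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Tp}]
Let $\alpha(t)=t^p$, and put
$$\mathcal B=\sup_{h>0}\frac{B_\alpha(h)^{1/p}}{\sqrt h},\qquad\mathcal E=\sup_{h>0}\frac{E_\alpha(h)^{1/p}}{\sqrt h}.$$
Taking $p$-th roots in \eqref{profile} shows that $C_p$ and $\max(\mathcal B,\mathcal E)$ agree up to the factor $C^2$. By \eqref{lowerB} and Lemma \ref{HJ}, $\mathcal B\leq C'S_p\leq C'C_p$ with $C'$ universal. So it is enough to prove
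$$P_p\leq\mathcal B\leq2P_p\qquad\text{and}\qquad G_p/2\leq\mathcal E\leq3G_p.$$

\noindent\emph{The bulk term.} We first show that
\begin{equation}\label{Riesz}
V_k^\alpha(s)\leq(2s)^{p-1}a_k^p,\qquad\liminf_{s\to0}s^{1-p}V_k^\alpha(s)\geq a_k^p.
\end{equation}
The first bound is H\"older's inequality on the uniform partition into $\lfloor1/s\rfloor$ cells. For the second, note that splitting a cell does not increase the sum. We may thus use partitions whose cells have length in $[s,2s)$. The piecewise affine interpolation $\widetilde T$ of $T$ on such a partition satisfies
$$\int_{J_k}|\widetilde T'|^p\leq s^{1-p}\sum_j\big(T(u_j)-T(u_{j-1})\big)^p.$$
Suppose that the lower limit is finite, and take nearly optimal partitions along a sequence realizing it. A subsequence of the interpolations converges uniformly, and weakly in $W^{1,p}(J_k)$. The limit is continuous and agrees with $T$ at $k$, at $k+1$ and at all continuity points of $T$. As $T$ is monotone, the two functions agree on $J_k$. Lower semicontinuity of the norm gives \eqref{Riesz}.

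With $x_k=\sqrt{w_k}\,s_k$, we have
$$\sum_kw_ks_k^2=\|x\|_{\ell^2}^2,\qquad\sum_kw_ks_k^pa_k^p=\sum_k(w_k^{-\delta}a_kx_k)^p.$$
By H\"older's inequality, $P_p$ is the norm of multiplication by $(w_k^{-\delta}a_k)$ from $\ell^2$ to $\ell^p$. The first bound in \eqref{Riesz} thus gives $\mathcal B\leq2P_p$. The second, applied to $\varepsilon x$ with $x\geq0$ finitely supported and $\varepsilon\to0$, gives $P_p\leq\mathcal B$.

\smallskip
\noindent\emph{The edge term.} Given $x\geq0$ and $s\geq1$, take $h=se^{-x}$. Then $[x,x+s]\subset[\ell,\ell+2s]$. Using $2s$ in \eqref{edge} gives
$$\tfrac12e^{-x}\Delta(x,s)^p\leq E_\alpha(h)\leq\mathcal E^p(se^{-x})^{p/2}.$$
Hence $G_p\leq2\mathcal E$.

For the converse, we may restrict \eqref{edge} to $s\geq1$, since $\Delta(\ell,\cdot)$ is non-decreasing. We have to bound
$$Z=h^{-1/2}\min(1,h/s)^{1/p}\Delta(\ell,s).$$
Let $p\leq2$. If $h\leq1$, then $Z=e^{\delta\ell}s^{-1/p}\Delta(\ell,s)\leq G_p$. If $h>1$, then $\ell=0$ and $\min(1,h/s)^{1/p}\leq\sqrt{h/s}$, so again $Z\leq G_p$.

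Let $p>2$, so that $\delta>0$ and $Z\leq e^{\delta\ell}s^{-1/p}\Delta(\ell,s)$ for all $h$. For $1\leq s\leq1/\delta$ we have $s^\delta\leq\delta^{-\delta}\leq3/2$, hence $\Delta(x,s)\leq\frac32G_pe^{-\delta x}s^{1/p}$. For $s>1/\delta$, this gives
$$\Delta(x,s)\leq\sum_{j\geq0}\Delta(x+j/\delta,1/\delta)\leq3G_pe^{-\delta x}s^{1/p}.$$
In both cases $Z\leq3G_p$.
\end{proof}

The truncation of the density in the next proof is an idea of Cattiaux and Guillin \cite{CG06}, who used it for $p=2$ with a logarithmic loss. The lower bound on the measure of balls is a classical consequence of Sobolev inequalities, see \cite[Section 3.1]{SC02}.

\begin{proof}[Proof of Theorem \ref{tight}]
If $\T_p$ holds, then $S_p<\infty$ by Lemma \ref{HJ}. Moreover $\T_1$ holds, and this is equivalent to Gaussian integrability \cite[Theorem 2.3]{DGW04}.

Conversely, assume $S_p<\infty$, and let $\nu=\rho\mu$ have finite entropy $h$. Put $\sigma=[\rho-2]_+\,\mu$, and let $m\leq1$ be its mass. We have
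$$t-2\leq2(\sqrt t-1)^2,\qquad|\min(t,2)-1|\leq3|\sqrt t-1|,\qquad\forall t\geq0.$$
By \eqref{f}, $m\leq2h$ and $\|\min(\rho,2)-1\|_{L^2(\mu)}\leq3\sqrt h$. Let $\sigma'=\tau\mu$ be any measure of mass $m$ with $0\leq\tau\leq2$. Then $\|\tau\|_{L^2(\mu)}\leq2\sqrt h$. Lemma \ref{HJ}, applied to the density $\min(\rho,2)+\tau$, gives
\begin{equation}\label{truncation}
W_p(\nu,\mu)\leq W_p(\sigma,\sigma')+5p\,S_p\sqrt h.
\end{equation}
Here $W_p(\sigma,\sigma')$ is defined with couplings of mass $m$. It remains to choose $\sigma'$ when $m>0$.

\smallskip
\noindent\emph{Case $p<2$.} Let $D=\mathsf d(\,\cdot\,,x_0)$, and choose $\Gamma$ with $\int e^{D^2/\Gamma^2}d\mu\leq2$. In particular $\int D^2\,d\mu\leq\Gamma^2$. For $t\geq2$ we have $(t-2)\log t\leq2(t\log t-t+1)$, since $\log t\geq2(t-1)/(t+1)$. The variational formula for the entropy of $\sigma/m$ then gives
$$\Gamma^{-2}\int D^2\,d\sigma\leq m\,\H(\sigma/m\mid\mu)+m\log2\leq2h\big(1+\log(2/m)\big).$$
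Take $\sigma'=m\mu$, and compare both measures with $m\delta_{x_0}$. By H\"older's inequality,
$$W_p(\sigma,\sigma')\leq m^{\frac1p-\frac12}W_2(\sigma,\sigma')\leq2\Gamma\sqrt{2h}\ m^{\frac1p-\frac12}\sqrt{1+\log(2/m)}.$$
As $p<2$ and $m\leq1$, this is at most $c(p)\Gamma\sqrt h$. We conclude by \eqref{truncation}.

\smallskip
\noindent\emph{Case $p>2$.} Now $\delta=1/q-1/2>0$. Fix $x$ in the support of $\mu$, and let $v(R)$ be the measure of the closed ball $\bar B(x,R)$. Suppose that $0\leq R'<R$ and $v(R)\leq1/2$. Applying \eqref{Poincare} to $\min(1,[R-\mathsf d(x,\cdot)]_+/(R-R'))$ gives
$$(R-R')\sqrt{v(R')/2}\leq S_p\,v(R)^{1/q}.$$
For $j\geq1$, let $R_j$ be the least radius with $v(R_j)\geq2^{-j}m$. Then $R_j\to0$. If $R_{j+1}<R_j$, we take $R'=R_{j+1}$ and let $R\uparrow R_j$, which gives $R_j-R_{j+1}\leq2S_p(2^{-j}m)^\delta$. Summing over $j$, we get
$$v(R_*)\geq m/2,\qquad\text{where }R_*=\frac{2S_pm^\delta}{2^\delta-1}.$$
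So $\sigma'=\int\mu(\,\cdot\mid\bar B(x,R_*))\,\sigma(dx)$ has mass $m$ and density at most $2$. Moreover,
$$W_p(\sigma,\sigma')\leq m^{1/p}R_*\leq\frac{2S_p\sqrt{2h}}{2^\delta-1}.$$
We conclude again by \eqref{truncation}.
\end{proof}

\section{Examples}

We first recover Theorem \ref{Gozlan}, and then treat three families of measures. In this section, implicit constants may depend on the parameters of the example.

\subsection{Connection with \cite{Go12}}
Take $\Phi(h)=h$. From the definitions, the conditions $B_\alpha\leq\Phi$ and $E_\alpha\leq\Phi$ are respectively equivalent to
\begin{equation}\label{linear}
V_k^\alpha(s)\leq s\quad(k\in\Z,\ 0<s\leq1),\qquad\alpha(\Delta(x,s))\leq\max(1,s)\quad(x,s\geq0).
\end{equation}
Let $\alpha$ be as in Theorem \ref{Gozlan}. Up to a dilation of the cost, the second condition is \eqref{contraction}. It implies that $T(k+1)-T(k)$ is bounded. So, for small $d$, only the quadratic part of $\alpha$ enters $V_k^{\alpha_d}$. By \eqref{Riesz}, the first condition then holds for some dilate if and only if $P_2<\infty$. We saw in Section 4 that $P_2\leq C'S_2$, and the transport inequality implies $S_2<\infty$ by the usual linearization \cite{OV00,BGL01}. This gives Theorem \ref{Gozlan}. The comparison of optimal constants in \cite{Go12} depends on $t_0$, whereas with \eqref{linear} it is universal.

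\subsection{A density with a zero}
Let $\mu(dx)$ be proportional to $|x|^\gamma e^{-x^2/2}\,dx$, with $\gamma>0$. Then $T'(u)$ is of order $|u|^{-\gamma/(1+\gamma)}$ near $0$, and of order $|u|^{-1/2}$ at infinity. For $1<p\leq2$, we get $G_p<\infty$, and $P_p<\infty$ exactly when $T'\in L^p(-1,1)$. In this range, $\mu$ therefore satisfies $\T_p$ if and only if $p<1+1/\gamma$.

\subsection{A profile determined by the edge term}
Let $2<p\leq\beta$, and let $\mu$ be symmetric with $\mu[x,\infty)=\frac12e^{1-(1+x)^\beta}$ for $x\geq0$. Then $T(u)=(1+u)^{1/\beta}-1$ for $u\geq0$. Take $\alpha(t)=t^p$ and $h\leq1/e$. The increment $\Delta(\ell,s)$ is of order $\min(s\ell^{1/\beta-1},s^{1/\beta})$, so $E_\alpha(h)$ is of order $h\ell^{p/\beta-1}$. By \eqref{Riesz},
$$B_\alpha(h)\leq2^{p-1}h\sup_k\min(1,h/w_k)^{p/2-1}a_k^p=O(h\ell^{p/\beta-p}).$$
Thus $\Psi_\alpha(h)$ is of exact order $h(\log(1/h))^{p/\beta-1}$ as $h\to0$.

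\subsection{A purely atomic measure}
Let $\mu$ be the image of the uniform law on $[0,1]$ under the Cantor function $\mathsf c$. It is carried by the dyadic rationals, and $T=\mathsf c\circ F_{\mu_1}$. Let $\alpha(t)=t^p$ with $p\geq1$, and put $\beta=\log2/\log3$ and $\gamma=1+\beta(p-1)$. We claim that $\Psi_\alpha(h)$ is of order $h^{\gamma/2}$ for $h\leq1$.

Since $\mathsf c$ is $\beta$-H\"older, the uniform partition gives $w_ksV_k^\alpha(s)=O((w_ks)^\gamma w_k^\beta)$. In \eqref{bulk} we have $w_ks_k\leq\sqrt h$, so $B_\alpha(h)=O(h^{\gamma/2})$. Also $E_\alpha(h)=O(h^{1+\beta p})$. Conversely, $T(1)>T(0)$, and $T$ is constant on all but $O(n^\beta)$ of the $n$ uniform cells of $J_0$. By H\"older's inequality and Proposition \ref{explicit}, $V_0^\alpha(s)\geq cs^{\beta(p-1)}$ for some $c>0$. The choice $s_0=\sqrt h$ proves the claim.

In particular, $\mu$ satisfies $W_p^p\leq C\,\H$ for some $C$ if and only if $p\geq1+\log3/\log2$. It satisfies no inequality \eqref{Poincare}, because $T$ is not absolutely continuous.

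\section*{Appendix}

We prove Lemma \ref{HJ}. The first part is the linearization of Otto and Villani \cite{OV00}. The second follows Ledoux's proof \cite{Le17} of the comparison between $W_p$ and a negative Sobolev norm; see also \cite{Pe18} for $p=2$. Norms are taken with respect to $\mu$, and $|\nabla\varphi|=0$ at isolated points.

\begin{proof}[Proof of Lemma \ref{HJ}]
Assume $C_p<\infty$. Let $\varphi$ be bounded and Lipschitz with mean zero, and let $\nu_\varepsilon=(1+\varepsilon\varphi)\mu$ for small $\varepsilon>0$. Then $W:=W_p(\nu_\varepsilon,\mu)\leq C_p\varepsilon\|\varphi\|_2$. Let $L_R(x)$ be the supremum of $|\varphi(y)-\varphi(x)|/\mathsf d(x,y)$ over $0<\mathsf d(x,y)<R$. We have
$$|\varphi(y)-\varphi(x)|\leq L_R(x)\,\mathsf d(x,y)+2\|\varphi\|_\infty R^{-p}\,\mathsf d(x,y)^p.$$
Integrating against an optimal coupling gives
$$\varepsilon\|\varphi\|_2^2\leq\|L_R\|_qW+2\|\varphi\|_\infty R^{-p}W^p.$$
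Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $R\to0$. This proves $S_p\leq C_p$.

For the second part, let $\varphi$ be bounded and Lipschitz. Put $Q_0\varphi=\varphi$ and
$$Q_t\varphi(x)=\inf_y\Big\{\varphi(y)+\frac{\mathsf d(x,y)^p}{pt^{p-1}}\Big\},\qquad t>0.$$
The function $(t,x)\mapsto Q_t\varphi(x)$ is bounded and Lipschitz. For every $x$ and almost every $t$,
$$\partial_tQ_t\varphi(x)\leq-\tfrac1q|\nabla Q_t\varphi|^q(x).$$
These facts are proved in \cite[Section 3]{AGS13} for compact spaces; see also \cite{GRS14}. We recall why compactness is not needed. Let $D$ be the largest limit of $\mathsf d(x,y_n)$ along minimizing sequences for $Q_t\varphi(x)$. Comparison with $y=x$ gives $D\leq t(p\,\mathrm{Lip}\,\varphi)^{1/(p-1)}$, which yields the Lipschitz property. Testing $Q_{t'}\varphi(x)$, $t'>t$, on a sequence realizing $D$ gives $\partial_tQ_t\varphi(x)\leq-(D/t)^p/q$ wherever the derivative exists. If $x_n\to x$, near-minimizers for $x_n$ form a minimizing sequence for $x$. Testing each of $Q_t\varphi(x)$ and $Q_t\varphi(x_n)$ on near-minimizers of the other gives $|\nabla Q_t\varphi|(x)\leq(D/t)^{p-1}$.

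Let $\zeta$ be an increasing $\mathcal C^1$ function with $\zeta(0)=0$ and $\zeta(1)=1$. Put $\rho_t=1+\zeta(t)(\rho-1)$, and suppose that $\rho_t\geq c_t>0$ for $t<1$. Write $A=S_p\|\rho-1\|_2$ and $N_t=\big\||\nabla Q_t\varphi|\big\|_q$. We differentiate $\rho_tQ_t\varphi$ in $t$, and use \eqref{Poincare} and Young's inequality:
\begin{align*}
\int Q_1\varphi\,\rho\,d\mu-\int\varphi\,d\mu&\leq\int_0^1\Big(\zeta'(t)AN_t-\frac{c_t}qN_t^q\Big)\,dt\\
&\leq\frac{A^p}p\int_0^1\zeta'(t)^pc_t^{1-p}\,dt.
\end{align*}
By Kantorovich duality \cite{Vi09}, the supremum of the left side over $\varphi$ is $W_p^p(\rho\mu,\mu)/p$. With $\zeta(t)=1-(1-t)^p$ and $c_t=(1-t)^p$, the last integral equals $p^p$. If $\rho\geq1/2$, we may take $\zeta(t)=t$ and $c_t=1/2$, and it equals $2^{p-1}$.
\end{proof}

\end{document}
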